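\documentclass{amsart}
\usepackage{amssymb}

\newcommand\R{\mathbb R}
\newcommand\Pot{{\mathcal P}}
\newcommand\Potc{{\mathcal P^c}}
\newcommand\Lagr{{\mathcal L}}
\newcommand\Eul{{\mathcal E}}
\newcommand\Eulc{{\mathcal E^c}}
\newcommand\Sol{{\mathcal S}}
\newcommand\vv{\mathbf v}
\newcommand\rr{\mathbf r}
\newcommand\kk{\mathbf k}
\newcommand\FF{\mathbf F}
\newcommand\bA{\mathbf A}
\newcommand\bnu{{\boldsymbol\nu}}
\newcommand\btau{{\boldsymbol\tau}}
\newcommand\bphi{{\boldsymbol\phi}}
\newcommand\VV{\mathbb V}
\newcommand\WW{\mathbb W}
\newcommand\KK{\mathbb K}
\newcommand\HH{\mathbb H}
\newcommand\EE{\mathbb E}
\newcommand\mm{\mathfrak m}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Rg{Rg}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
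\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Sharp conditions for the equivalence of three acoustic models]
{Sharp conditions for the equivalence of three models of acoustic waves interacting with non--locally reacting surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35L05, 35L51, 35J25, 76Q05}
\keywords{Acoustic boundary conditions, well--posedness, Poincar\'e inequality, harmonic fields, Neumann problem, nonsmooth domains}

\begin{abstract}
Vitillaro proved that the Eulerian, Lagrangian and potential models for sound in a fluid bounded by a membrane are well--posed and equivalent in bounded simply connected $C^{2,1}$ domains of $\R^3$. We determine the domains for which this is true. The models are well--posed in every domain of $\R^N$ whose moving wall is locally Lipschitz and carries an $L^2$ trace. They are equivalent if and only if the domain has finite volume, supports the Poincar\'e--Wirtinger inequality and has no tangential $L^2$ harmonic fields. In a bounded $C^{1,\alpha}$ domain with a closed or clamped membrane, the displacement has the $H^1$ regularity of the original theorem if and only if the normal derivative maps $H^2(\Omega)$ into $H^{1/2}(\partial\Omega)$. This condition is strictly weaker than asking the normal to be a multiplier of $H^{1/2}(\partial\Omega)$.
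\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}
\subsection{Presentation of the problem and literature overview}

We consider small acoustic oscillations of a fluid filling a connected open set $\Omega\subset\R^N$, $N\ge2$. The boundary $\Gamma=\partial\Omega$ consists of a membrane $\Gamma_1$ and of a rigid wall $\Gamma_0=\Gamma\setminus\Gamma_1$. The motion can be described in three ways. \emph{The Eulerian model}, for the excess pressure $p$, the velocity $\vv$ and the inward displacement $v$ of the membrane, is
$$(\Eul)\qquad
\begin{cases}
p_t+B\Div\vv=0,\quad \rho_0\vv_t=-\nabla p,\quad \curl\vv=0&\text{in $\R\times\Omega$,}\\
\mu v_{tt}-\Div_\Gamma(\sigma\nabla_\Gamma v)+\delta v_t+\kappa v+p=0&\text{on $\R\times\Gamma_1$,}\\
\vv\cdot\bnu=0\quad\text{on $\R\times\Gamma_0$,}\qquad \vv\cdot\bnu=-v_t&\text{on $\R\times\Gamma_1$.}
\end{cases}$$
\emph{The Lagrangian model}, for the displacement $\rr$ of the fluid, is
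$$(\Lagr)\qquad
\begin{cases}
\rho_0\rr_{tt}-B\nabla\Div\rr=0,\quad \curl\rr=0&\text{in $\R\times\Omega$,}\\
\mu v_{tt}-\Div_\Gamma(\sigma\nabla_\Gamma v)+\delta v_t+\kappa v-B\Div\rr=0&\text{on $\R\times\Gamma_1$,}\\
\rr\cdot\bnu=0\quad\text{on $\R\times\Gamma_0$,}\qquad \rr\cdot\bnu=-v&\text{on $\R\times\Gamma_1$.}
\end{cases}$$
\emph{The potential model}, for the velocity potential $u$, is
$$(\Pot)\qquad
\begin{cases}
\rho_0u_{tt}-B\Delta u=0&\text{in $\R\times\Omega$,}\\
\mu v_{tt}-\Div_\Gamma(\sigma\nabla_\Gamma v)+\delta v_t+\kappa v+\rho_0u_t=0&\text{on $\R\times\Gamma_1$,}\\
\partial_\bnu u=0\quad\text{on $\R\times\Gamma_0$,}\qquad \partial_\bnu u=v_t&\text{on $\R\times\Gamma_1$.}
\end{cases}$$
Here $B,\rho_0>0$ are constants, $\bnu$ is the outward normal, and $\curl\rr=0$ means $\partial_ir_j=\partial_jr_i$ for all $i,j$. Our standing assumptions are the following.
\begin{itemize}
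\item[(A0)] $\Gamma_1\ne\emptyset$ is relatively open in $\Gamma$, near each of its points $\Omega$ is the region on one side of a Lipschitz graph, and the trace is bounded from $H^1(\Omega)$ to $L^2(\Gamma_1)$.
\item[(A1)] $\mu,\sigma,\delta,\kappa\in L^\infty(\Gamma_1)$ are real, and $\mu,\sigma$ have positive essential infimum. The unknown $v(t)$ lies in a fixed closed subspace $V$ of $H^1(\Gamma_1)$, which contains $H^1_0(\Gamma_1)$ and is stable under conjugation.
\end{itemize}
The trace bound is what gives a meaning to the coupling term $\int_{\Gamma_1}u v_t$ at finite energy. Nothing else is required of $\Gamma_0$, or of the size and the topology of $\Omega$. The space $V$ encodes the condition at the edge of the membrane: $V=H^1_0(\Gamma_1)$ for a clamped edge and $V=H^1(\Gamma_1)$ for a free one. The two spaces coincide if $\Gamma_1$ is compact.

If $|\Omega|<\infty$, then $\Gamma_1$ has finite area by (A0). In this case the \emph{constrained models} $(\Eulc)$ and $(\Potc)$ are obtained by adding the condition
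\begin{equation}\label{constr}
\int_\Omega p(t)=B\int_{\Gamma_1}v(t)\qquad\text{for all $t\in\R$,}
\end{equation}
with $p=\rho_0u_t$ for $(\Potc)$. If $|\Omega|=\infty$ we set $(\Eulc)=(\Eul)$ and $(\Potc)=(\Pot)$. Theorem~\ref{T2}--I) below justifies this convention.

Problem $(\Pot)$ with $\sigma=0$ goes back to Beale and Rosencrans \cite{BR,Beale}. For $\sigma>0$, Mugnolo and Vitillaro \cite{MV} proved its well--posedness in uniformly $C^1$ domains with $\overline{\Gamma_0}\cap\overline{\Gamma_1}=\emptyset$. Our starting point is the paper \cite{V} by Vitillaro. It shows that $(\Eul)$ and $(\Lagr)$ are well--posed and that, up to additive constants in $u$, there are natural isomorphisms
\begin{equation}\label{equiv}
(\Pot)\rightleftarrows(\Eul),\qquad (\Potc)\rightleftarrows(\Eulc)\rightleftarrows(\Lagr)
\end{equation}
between the spaces of finite energy solutions, with $\rr(t)\in H^1(\Omega)^3$. There $\Omega\subset\R^3$ is bounded, simply connected and of class $C^{2,1}$, the coefficients are Lipschitz, and $\overline{\Gamma_0}\cap\overline{\Gamma_1}=\emptyset$. Further Lagrangian models and their stability are studied in \cite{V2}.

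We have two aims. The first is to find all domains for which \eqref{equiv} holds, the displacement being taken in $H(\Div,\Omega)$. This space is customary in the numerical analysis of fluid--solid vibrations \cite{BDMRS}. The tools for this part are classical: the skew--adjoint block structure of linear acoustics, see \cite{Picard}, and the Closed Range Theorem, see \cite{PW} for related questions in unbounded domains. The second aim, which takes most of the work, is to decide when the displacement belongs to $H^1$, as it does in \cite{V}.

\subsection{Main results I: well--posedness}
All spaces are complex unless otherwise stated. We set
\begin{gather*}
Z=\{\rr\in L^2(\Omega)^N:\curl\rr=0\},\\
\KK=\Big\{\kk\in Z:\int_\Omega\kk\cdot\nabla\varphi=0\text{ for all }\varphi\in H^1(\Omega)\Big\}.
\end{gather*}
Thus $\KK$ is the space of tangential $L^2$ harmonic fields. Let $\WW$ be the closed subspace of $H(\Div,\Omega)\times V$ formed by the couples $(\rr,v)$ such that
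\begin{equation}\label{kin}
\int_\Omega(\rr\cdot\nabla\varphi+\varphi\Div\rr)=-\int_{\Gamma_1}v\varphi\qquad\text{for all $\varphi\in H^1(\Omega)$.}
\end{equation}
This is the weak form of the last line of $(\Lagr)$. Let $\VV=\WW\cap(Z\times V)$. Weak solutions, see Definition~\ref{Dweak}, are sought in the Fr\'echet spaces
\begin{align*}
X_\Eul&=C(\R;L^2(\Omega)\times Z)\times\big[C(\R;V)\cap C^1(\R;L^2(\Gamma_1))\big],\\
X_\Lagr&=C(\R;\VV)\cap C^1(\R;Z\times L^2(\Gamma_1)),\\
X_\Pot&=C(\R;H^1(\Omega)\times V)\cap C^1(\R;L^2(\Omega)\times L^2(\Gamma_1)).
\end{align*}
These are connected by the continuous operators $\Psi_\Pot:X_\Pot\to X_\Eul$ and $\Psi_\Lagr:X_\Lagr\to X_\Eul$,
$$\Psi_\Pot(u,v)=(\rho_0u_t,-\nabla u,v),\qquad \Psi_\Lagr(\rr,v)=(-B\Div\rr,\rr_t,v).$$

\begin{thm}[\bf Well--posedness]\label{T1}
Each of the problems $(\Eul)$, $(\Lagr)$, $(\Pot)$ has exactly one weak solution with prescribed initial values
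\begin{align*}
(p,\vv,v,v_t)(0)&\in L^2(\Omega)\times Z\times V\times L^2(\Gamma_1),\\
(\rr,v,\rr_t,v_t)(0)&\in\VV\times Z\times L^2(\Gamma_1),\\
(u,v,u_t,v_t)(0)&\in H^1(\Omega)\times V\times L^2(\Omega)\times L^2(\Gamma_1),
\end{align*}
respectively, and the solution depends continuously on them. The operators $\Psi_\Pot$ and $\Psi_\Lagr$ map weak solutions to weak solutions of $(\Eul)$, and these satisfy
\begin{equation}\label{energy}
\frac12\Big[\int_\Omega\Big(\rho_0|\vv|^2+\frac{|p|^2}B\Big)+\int_{\Gamma_1}\big(\sigma|\nabla_\Gamma v|^2+\mu|v_t|^2+\kappa|v|^2\big)\Big]_s^t=-\int_s^t\!\!\int_{\Gamma_1}\delta|v_t|^2.
\end{equation}
When $|\Omega|<\infty$, condition \eqref{constr} holds as soon as it holds at $t=0$.
\end{thm}

\subsection{Main results II: relations}
We write $\Sol_\Eul,\Sol_\Eulc,\Sol_\Lagr,\Sol_\Pot,\Sol_\Potc$ for the spaces of weak solutions. We write $\dot\Sol_\Pot$, $\dot\Sol_\Potc$ for the quotients by the solutions $(c,0)$, where $c$ is a constant belonging to $L^2(\Omega)$. Consider the condition
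\begin{equation}\tag{PW}
|\Omega|<\infty\quad\text{and}\quad\Big\|\varphi-\frac1{|\Omega|}\int_\Omega\varphi\Big\|_2\le C\|\nabla\varphi\|_2\quad\text{for all $\varphi\in H^1(\Omega)$.}
\end{equation}

\begin{thm}[\bf The relations among the models]\label{T2}\phantom{A}
\begin{itemize}
\item[I)] The kernel of $\Psi_\Pot$ in $\Sol_\Pot$ consists of the solutions $(c,0)$ above. The kernel of $\Psi_\Lagr$ in $\Sol_\Lagr$ consists of the stationary solutions $(\kk,0)$, $\kk\in\KK$. Moreover
$$\Sol_\Eul=\overline{\Psi_\Pot\Sol_\Pot}\oplus\{(0,\kk,0):\kk\in\KK\},\qquad \Sol_\Eulc=\overline{\Psi_\Lagr\Sol_\Lagr},$$
and each of $\Psi_\Pot\Sol_\Pot$, $\Psi_\Lagr\Sol_\Lagr$ is closed if and only if {\rm(PW)} holds.
\item[II)] Let {\rm(PW)} hold. For $(u,v)\in\Sol_\Potc$ and $t\in\R$ there is a unique $\rr_u(t)\in\nabla H^1(\Omega)$ such that $(\rr_u(t),v(t))\in\VV$ and $-B\Div\rr_u(t)=\rho_0u_t(t)$. One has $\partial_t\rr_u=-\nabla u$, and the maps
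\begin{alignat*}2
\dot\Sol_\Pot\times\KK&\to\Sol_\Eul,&\qquad ((u,v),\kk)&\mapsto(\rho_0u_t,\kk-\nabla u,v),\\
\dot\Sol_\Potc\times\KK^2&\to\Sol_\Lagr,&\qquad ((u,v),\kk_0,\kk_1)&\mapsto(\rr_u+\kk_0+t\kk_1,v)
\end{alignat*}
are isomorphisms.
\item[III)] The following properties are equivalent:
\begin{itemize}
\item[i)] {\rm(PW)} holds and $\KK=\{0\}$;
\item[ii)] $\Psi_\Pot$ induces a bijection $\dot\Sol_\Pot\to\Sol_\Eul$;
\item[iii)] $\Psi_\Pot$ induces a bijection $\dot\Sol_\Potc\to\Sol_\Eulc$;
\item[iv)] $\Psi_\Lagr$ is a bijection $\Sol_\Lagr\to\Sol_\Eulc$;
\item[v)] the relation $\Psi_\Pot(u,v)=\Psi_\Lagr(\rr,v)$ defines a bijection $\dot\Sol_\Potc\to\Sol_\Lagr$.
\end{itemize}
In this case all these bijections are isomorphisms of Fr\'echet spaces.
\end{itemize}
\end{thm}

The maps in ii)--v) are those of \cite[\S1.3]{V}. When i)--v) hold we say that \emph{the models are equivalent}.

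\begin{cor}\label{C1}
If $\Omega$ is bounded and Lipschitz, the models are equivalent if and only if the first Betti number $b_1(\Omega)$ vanishes. If $\Omega$ is simply connected, they are equivalent if and only if {\rm(PW)} holds. If $|\Omega|=\infty$, they are never equivalent.
\end{cor}

Condition (PW) holds in every bounded domain whose boundary is locally a continuous graph, but it fails in some bounded simply connected domains, see \cite{Mazya}. So the rigid wall may have cusps or infinite area. On the other hand \eqref{equiv} is false in a solid torus, an exterior domain, a half--space and an infinite cylinder.

\subsection{Main results III: displacements in $H^1$}
Let now $\Omega$ be bounded and of class $C^{1,\alpha}$ for some $\alpha>0$, so that (PW) holds. The relevant condition is
\begin{equation}\tag{N}
\partial_\bnu\psi\in H^{1/2}(\Gamma)\qquad\text{for all $\psi\in H^2(\Omega)$.}
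\end{equation}
It involves no differential equation. As we shall see in \S\ref{S43}, it amounts to the following inequality for the oscillation of the normal:
\begin{equation}\label{Nexp}
\int_\Gamma\!\int_\Gamma\frac{|(\bnu(x)-\bnu(y))\cdot\nabla\psi(y)|^2}{|x-y|^N}\,dS(x)\,dS(y)\le C\|\psi\|^2_{H^2(\R^N)},\quad\psi\in C_c^\infty(\R^N).
\end{equation}

\begin{thm}[\bf Displacements in $H^1$]\label{T3}
Let $\Omega$ be bounded and of class $C^{1,\alpha}$, $\alpha>0$. The following properties are equivalent:
\begin{itemize}
\item[a)] $\rr\in C(\R;H^1(\Omega)^N)$ for all $(\rr,v)\in\Sol_\Lagr$;
\item[b)] the same holds for all $(\rr,v)\in\Sol_\Lagr$ with $\rr(0)=0$, $v(0)=0$;
\item[c)] $\rr_u(0)\in H^1(\Omega)^N$ for all $(u,v)\in\Sol_\Potc$;
\item[d)] {\rm(N)} holds, and the elements of $V$, extended by zero, belong to $H^{1/2}(\Gamma)$.
\end{itemize}
In this case the norm of $\VV$ is equivalent to that of $H^1(\Omega)^N\times V$.
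\end{thm}

The second condition in d) is automatic when $V=H^1_0(\Gamma_1)$, in particular when $\overline{\Gamma_0}\cap\overline{\Gamma_1}=\emptyset$. We thus obtain the exact range of validity, among bounded $C^{1,\alpha}$ domains, of the theorems of \cite{V} in their original phase spaces.

\begin{cor}[\bf Equivalence in the original phase spaces]\label{C2}
Let $\Omega$ be bounded and of class $C^{1,\alpha}$, $\alpha>0$, and let $V=H^1_0(\Gamma_1)$. The models are equivalent, with displacements in $C(\R;H^1(\Omega)^N)$, if and only if $b_1(\Omega)=0$ and {\rm(N)} holds. Moreover:
\begin{itemize}
\item[i)] {\rm(N)} holds if the components of $\bnu$ are pointwise multipliers of $H^{1/2}(\Gamma)$, and hence if $\alpha>1/2$;
\item[ii)] {\rm(N)} fails in a simply connected domain of class $C^{1,1/2}$;
\item[iii)] {\rm(N)} holds in a simply connected $C^{1,1/4}$ domain of $\R^3$ whose normal is not a multiplier of $H^{1/2}(\Gamma)$.
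\end{itemize}
\end{cor}

Theorem~\ref{T3} rests on Theorem~\ref{TN} below, which says that (N) is necessary and sufficient for $H^2$ regularity in the scalar Neumann problem. Maz'ya and Shaposhnikova \cite[Chapters 14--15]{MS} proved this regularity when the gradients of the local graphs of $\Gamma$ are multipliers of small norm; see \cite{BS} for a recent use of such conditions in fluid mechanics. The threshold $1/2$ on the H\"older scale was found by Filonov \cite{Filonov} for the Maxwell operator, and Costabel \cite{Costabel} developed his counterexample. Part iii) shows that the multiplier condition, even without smallness, is not the right one here.

The H\"older hypothesis cannot be replaced by the Lipschitz one. We show in \S\ref{S53} that a) holds in all bounded convex domains when $V=H_0^1(\Gamma_1)$, and that in Lipschitz domains (N) is neither necessary nor sufficient for a). We do not have a geometric characterization of a) in that class. The paper deals only with finite energy solutions, and not with the higher regularity results of \cite{V}.

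\medskip\noindent{\bf Organization of the paper.}
Weak solutions and the basic operator are introduced in \S\ref{S2}. Theorems~\ref{T1} and \ref{T2} are proved in \S\ref{S3}. The Neumann problem is studied in \S\ref{S4}, and \S\ref{S5} contains the proof of Theorem~\ref{T3} and the examples.

\section{Notation and preliminaries}\label{S2}
\subsection{Weak solutions}
The dot product is bilinear, $\|\cdot\|_2$ is the norm of $L^2(\Omega)$, $B_r(x)$ is an open ball and $S$ is the surface measure. The space $H^1(\Gamma_1)$ consists of the functions which are locally $H^1$ in Lipschitz charts and satisfy $v,|\nabla_\Gamma v|\in L^2(\Gamma_1)$. Its subspace $H_0^1(\Gamma_1)$ is the closure of the compactly supported Lipschitz functions. For $v=v(t)$ and $\psi\in V$ we abbreviate
$$a(v,\psi)=\int_{\Gamma_1}\big(\sigma\nabla_\Gamma v\cdot\nabla_\Gamma\psi+\kappa v\psi+\delta v_t\psi\big).$$

\begin{definition}\label{Dweak}
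Time derivatives are taken in $\mathcal D'(\R)$.
\begin{itemize}
\item[i)] $(p,\vv,v)\in X_\Eul$ is a weak solution of $(\Eul)$ if, for all $\varphi\in H^1(\Omega)$ and $(\bphi,\psi)\in\WW$,
\begin{gather}
\frac d{dt}\int_\Omega p\varphi=B\int_\Omega\vv\cdot\nabla\varphi+B\int_{\Gamma_1}v_t\varphi,\label{W1}\\
\frac d{dt}\Big[\rho_0\int_\Omega\vv\cdot\bphi+\int_{\Gamma_1}\mu v_t\psi\Big]-\int_\Omega p\Div\bphi+a(v,\psi)=0.\label{W2}
\end{gather}
\item[ii)] $(\rr,v)\in X_\Lagr$ is a weak solution of $(\Lagr)$ if \eqref{W2} holds with $p=-B\Div\rr$ and $\vv=\rr_t$.
\item[iii)] $(u,v)\in X_\Pot$ is a weak solution of $(\Pot)$ if \eqref{W1} holds with $p=\rho_0u_t$ and $\vv=-\nabla u$, and
\begin{equation}\label{W3}
\frac d{dt}\int_{\Gamma_1}(\mu v_t+\rho_0u)\psi+a(v,\psi)=0\qquad\text{for all $\psi\in V$.}
\end{equation}
\end{itemize}
\end{definition}

\begin{rem}
The coupling of the test functions in \eqref{W2} is taken from \cite{V}. Under the hypotheses of that paper its phase spaces coincide with ours, by classical elliptic regularity. Its strong solutions satisfy the identities above by integration by parts, and so do its weak solutions, which are limits of strong ones. By the uniqueness in Theorem~\ref{T1}, the two notions of weak solution then agree.
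\end{rem}

\subsection{The basic operator}
We equip $\HH=Z\times L^2(\Gamma_1)$ and $\EE=L^2(\Omega)\times V$ with the Hilbert norms
$$\|(\vv,z)\|_\HH^2=\rho_0\|\vv\|_2^2+\int_{\Gamma_1}\mu|z|^2,\qquad
\|(p,v)\|_\EE^2=\frac{\|p\|_2^2}B+\int_{\Gamma_1}\big(\sigma|\nabla_\Gamma v|^2+|v|^2\big).$$
Let $\EE_c$ be the closed subspace of $\EE$ defined by $\int_\Omega p=B\int_{\Gamma_1}v$ if $|\Omega|<\infty$, and let $\EE_c=\EE$ otherwise. We set
$$T:\VV\subset\HH\to\EE,\qquad T(\rr,v)=(-B\Div\rr,v).$$

\begin{lem}\label{LT}\phantom{A}
\begin{itemize}
\item[i)] For each $\psi\in V$ there is $\bphi$ such that $(\bphi,\psi)\in\VV$. Moreover $\WW=\VV\oplus(Z^\perp\times\{0\})$, where $Z^\perp$ is taken in $L^2(\Omega)^N$.
\item[ii)] $T$ is closed and densely defined, and $\ker T=\KK\times\{0\}$.
\item[iii)] $\overline{\Rg T}=\EE_c$. Each of the spaces $\Rg T\subset\EE$ and $\nabla H^1(\Omega)\subset Z$ is closed if and only if {\rm(PW)} holds.
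\end{itemize}
\end{lem}
\begin{proof}
i) By (A0) there is $\theta\in H^1(\Omega)$ with $\int_\Omega(\nabla\theta\cdot\nabla\varphi+\theta\varphi)=-\int_{\Gamma_1}\psi\varphi$ for all $\varphi\in H^1(\Omega)$. Then $\Delta\theta=\theta$ and $(\nabla\theta,\psi)\in\VV$. The elements of $Z^\perp$ are orthogonal to all gradients, so $Z^\perp\times\{0\}\subset\WW$ and the splitting follows.

ii) Identity \eqref{kin} is stable under convergence in the graph norm, and it identifies the kernel. The space $\WW$ contains $C_c^\infty(\Omega)^N\times\{0\}$ and projects onto $V$, so it is dense in $L^2(\Omega)^N\times L^2(\Gamma_1)$. By i) its orthogonal projection on $\HH$ is $\VV$, which is therefore dense in $\HH$.

iii) Let $D$ be the gradient, regarded as a closed operator from $L^2(\Omega)$ to $Z$ with domain $H^1(\Omega)$. By \eqref{kin}, $D^*=-\Div$ with domain $\{\rr:(\rr,0)\in\VV\}$. Hence $(q,0)\in\Rg T$ if and only if $q\in\Rg D^*$, and $\Rg D^*$ is dense in $(\ker D)^\perp$. Taking $\varphi=1$ in \eqref{kin} when $|\Omega|<\infty$, we see that $\Rg T\subset\EE_c$. Using i) we then get
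$$\EE_c=\Rg T+\big((\ker D)^\perp\times\{0\}\big).$$
So $\Rg T$ is dense in $\EE_c$, and it is closed if and only if $\Rg D^*$ is. By the Closed Range Theorem this happens if and only if $\Rg D$ is closed, that is, if $\|\varphi\|_2\le C\|\nabla\varphi\|_2$ for $\varphi\in H^1(\Omega)\cap(\ker D)^\perp$. When $|\Omega|<\infty$ this is (PW).

When $|\Omega|=\infty$ we have $\ker D=\{0\}$, and the inequality is false. Indeed, applied to cut--off functions, it would give $|\Omega\cap B_R(0)|\le CR^{-2}|\Omega\cap B_{2R}(0)|$. Then $|\Omega\cap B_{2R}(0)|\ge2^{N+1}|\Omega\cap B_R(0)|$ for all large $R$, which contradicts $|\Omega\cap B_R(0)|\le CR^N$.
\end{proof}

\section{The three models}\label{S3}
\subsection{The Eulerian model}
\begin{prop}\label{PE}
The assertions of Theorem~\ref{T1} concerning $(\Eul)$ hold true.
\end{prop}
\begin{proof}
For $X=(p,v)\in\EE$ and $Y=(\vv,z)\in\HH$ put $L(X,Y)=(0,[\delta z+(\kappa-1)v]/\mu)\in\HH$, and consider the system
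\begin{equation}\label{abs}
X'=TY,\qquad Y'=-T^*X-L(X,Y).
\end{equation}
By Lemma~\ref{LT}--ii) the operator $(X,Y)\mapsto(TY,-T^*X)$ is skew--adjoint in $\EE\times\HH$. Since $L$ is bounded, \eqref{abs} is governed by a strongly continuous group. Its orbits are exactly the mild solutions \cite[\S II.6]{EN}. These are the continuous functions $(X,Y)$ such that, for all $t$, $\int_0^tY\in\VV$, $\int_0^tX\in D(T^*)$ and
$$X(t)-X(0)=T\int_0^tY,\qquad Y(t)-Y(0)+\int_0^tL(X,Y)=-T^*\int_0^tX.$$
By \eqref{kin}, the first equation with its domain condition says precisely that $v_t=z$ and that \eqref{W1} holds in integrated form. By the definition of $T^*$, the second one with its domain condition says that \eqref{W2} holds in integrated form for $(\bphi,\psi)\in\VV$. For $(\bphi,\psi)\in Z^\perp\times\{0\}$ all terms in \eqref{W2} vanish. By Lemma~\ref{LT}--i), weak and mild solutions thus coincide. This gives existence, uniqueness and continuous dependence.

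For classical solutions of \eqref{abs}, and by density for all mild ones,
$$\frac12\Big[\|X\|_\EE^2+\|Y\|_\HH^2\Big]_s^t=-\operatorname{Re}\int_s^t\!\!\int_{\Gamma_1}\big(\delta v_t+(\kappa-1)v\big)\overline{v_t},$$
which is \eqref{energy}. When $|\Omega|<\infty$, the choice $\varphi=1$ in \eqref{W1} shows that $\int_\Omega p-B\int_{\Gamma_1}v$ is constant.
\end{proof}

\subsection{The potential and the Lagrangian models}
\begin{lem}\label{Llift}
An element of $X_\Pot$ (of $X_\Lagr$) is a weak solution if and only if its image under $\Psi_\Pot$ (under $\Psi_\Lagr$) belongs to $\Sol_\Eul$. Moreover, let $(p,\vv,v)\in\Sol_\Eul$.
\begin{itemize}
\item[i)] If $u_0\in H^1(\Omega)$ and $\vv(0)=-\nabla u_0$, then $(p,\vv,v)$ has exactly one preimage in $\Sol_\Pot$ with $u(0)=u_0$. It is given by $u(t)=u_0+\rho_0^{-1}\int_0^tp$.
\item[ii)] If $(\rr_0,v(0))\in\VV$ and $p(0)=-B\Div\rr_0$, then $(p,\vv,v)$ has exactly one preimage in $\Sol_\Lagr$ with $\rr(0)=\rr_0$. It is given by $\rr(t)=\rr_0+\int_0^t\vv$.
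\end{itemize}
\end{lem}
\begin{proof}
For $(\rr,v)\in X_\Lagr$, differentiating \eqref{kin} in time shows that $\Psi_\Lagr(\rr,v)$ satisfies \eqref{W1}. For $(u,v)\in X_\Pot$ and $(\bphi,\psi)\in\WW$ we have
$$-\int_\Omega\nabla u\cdot\bphi=\int_\Omega u\Div\bphi+\int_{\Gamma_1}u\psi.$$
So \eqref{W2} for $\Psi_\Pot(u,v)$ reduces to \eqref{W3}, and by Lemma~\ref{LT}--i) every $\psi\in V$ occurs. This proves the first assertion.

The formulas in i) and ii) are forced, so we only have to check that they give preimages. In case i), identity \eqref{W2} with $\bphi\in C_c^\infty(\Omega)^N$ and $\psi=0$ gives $\rho_0(\vv(t)-\vv(0))=-\nabla\int_0^tp$. Hence $\nabla u=-\vv$ and $(u,v)\in X_\Pot$. In case ii), the first mild equation above gives $(\rr(t),v(t))\in\VV$ and $T(\rr(t),v(t))=(p(t),v(t))$. Hence $(\rr,v)\in X_\Lagr$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T1}]
Initial values for $(\Pot)$ or $(\Lagr)$ determine initial values for $(\Eul)$ continuously. We solve $(\Eul)$ by Proposition~\ref{PE} and apply Lemma~\ref{Llift}. Continuous dependence follows from the formulas in that lemma, together with $\nabla u=-\vv$ and $-B\Div\rr=p$.
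\end{proof}

\subsection{The relations}
\begin{proof}[\bf Proof of Theorem~\ref{T2}]
I) The kernels are read off from the definitions and Lemma~\ref{LT}--ii). By Theorem~\ref{T1}, evaluation at $t=0$ identifies $\Sol_\Eul$ with $\EE\times\HH$ and $\Sol_\Eulc$ with $\EE_c\times\HH$. By Lemma~\ref{Llift} it identifies
$$\Psi_\Pot\Sol_\Pot\ \text{ with }\ \EE\times\nabla H^1(\Omega)\times L^2(\Gamma_1),\qquad \Psi_\Lagr\Sol_\Lagr\ \text{ with }\ \Rg T\times\HH.$$
We have $Z=\overline{\nabla H^1(\Omega)}\oplus\KK$, and $(0,\kk,0)$ is a stationary solution for $\kk\in\KK$. The assertions thus follow from Lemma~\ref{LT}--iii).

II) The first map is a continuous bijection by I). Let $(u,v)\in\Sol_\Potc$. By I), $\Psi_\Pot(u,v)$ has exactly one preimage $(\rr_u,v)\in\Sol_\Lagr$ with $\rr_u(0)\in\nabla H^1(\Omega)$. Since $\partial_t\rr_u=-\nabla u$, we have $\rr_u(t)\in\nabla H^1(\Omega)$ for all $t$. By Lemma~\ref{LT}, $T$ is an isomorphism from $\VV\cap(\nabla H^1(\Omega)\times V)$ onto $\EE_c$. This gives the uniqueness of $\rr_u(t)$ and the continuity of the second map.

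Given $(\rr,v)\in\Sol_\Lagr$, by I) we can write $\Psi_\Lagr(\rr,v)=\Psi_\Pot(u,v)+(0,\kk_1,0)$ with unique $(u,v)\in\dot\Sol_\Potc$ and $\kk_1\in\KK$. Then $(\rr-\rr_u-t\kk_1,0)$ lies in the kernel of $\Psi_\Lagr$, so it equals $(\kk_0,0)$ for a unique $\kk_0\in\KK$. Hence the second map is bijective too. Both maps are isomorphisms by the Open Mapping Theorem.

III) By I) and II), property i) implies the others, with continuous maps and inverses. By I), iv) implies i). Also ii) implies iii), since $\Sol_\Potc$ is the preimage of $\Sol_\Eulc$. Finally, every element of $Z$ is the initial velocity of a solution of $(\Eulc)$ and of a solution of $(\Lagr)$, the other data being zero. So each of iii) and v) gives $Z=\nabla H^1(\Omega)$, which is i) by Lemma~\ref{LT}--iii).
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{C1}]
In a bounded Lipschitz domain (PW) holds, and $\KK\simeq Z/\nabla H^1(\Omega)$ has dimension $b_1(\Omega)$ by the de Rham theorem for such domains, see \cite{MMT}. Let now $\Omega$ be simply connected with $|\Omega|<\infty$, and let $\kk\in\KK$ be real. Then $\kk$ is harmonic and $\kk=\nabla\theta$ with $\theta\in C^\infty(\Omega)$. The truncations of $\theta$ at the levels $\pm n$ belong to $H^1(\Omega)$, and their gradients tend to $\kk$ in $L^2$. Hence $\kk=0$. All assertions now follow from Theorem~\ref{T2}--III).
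\end{proof}

\section{The Neumann problem}\label{S4}
In this section $\Omega$ is bounded and of class $C^{1,\alpha}$, and functions are real. Decreasing $\alpha$, we assume $0<\alpha<1/4$. We consider weak solutions $\varphi\in H^1(\Omega)$ of
\begin{equation}\label{Neu}
-\Delta\varphi=f\ \text{ in $\Omega$},\qquad\partial_\bnu\varphi=g\ \text{ on $\Gamma$},\qquad\text{where }\int_\Omega f+\int_\Gamma g=0.
\end{equation}

\begin{thm}[\bf $H^2$ regularity]\label{TN}
The following properties are equivalent:
\begin{itemize}
\item[i)] {\rm(N)} holds;
\item[ii)] $\varphi\in H^2(\Omega)$ whenever $f\in L^2(\Omega)$ and $g\in H^{1/2}(\Gamma)$;
\item[iii)] $\varphi\in H^2(\Omega)$ whenever $f\in L^2(\Omega)$ and $g=0$.
\end{itemize}
\end{thm}

The proof has two ingredients, both valid in every $C^{1,\alpha}$ domain. First, the tangential gradient of $\varphi$ is that of an $H^2$ function, up to an error with better integrability (Lemma~\ref{Ltan}). Second, the $H^2$ norm of $\varphi$ is controlled by the left--hand side of \eqref{Nexp} evaluated at $\varphi$ (Lemma~\ref{Lharm}). Since \eqref{Nexp} depends on the direction of $\nabla\psi$, it is essential to identify the main term as a vector and not only to bound its size.

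\subsection{Preliminaries}
We write $d(x)=\operatorname{dist}(x,\Gamma)$, and $P(x)=I-\bnu(x)\otimes\bnu(x)$ for the tangential projection. We fix a ball $\mathcal O\supset\overline\Omega$. The fundamental solution $\Phi$ of $-\Delta$ satisfies $\nabla\Phi(x)=-x/(\omega_N|x|^N)$, where $\omega_N$ is the area of the unit sphere. Densities are extended by zero. If $f\in L^\infty(\mathcal O)$, then $\Phi*f\in C^1(\R^N)$ and $\|\Phi*f\|_{H^2(\mathcal O)}\le C\|f\|_{L^2(\mathcal O)}$. We use four classical facts on $C^{1,\alpha}$ domains.
\begin{itemize}
\item[(F1)] Weak solutions of \eqref{Neu} with $f$ bounded and $g$ H\"older continuous are $C^1$ up to the boundary, and this result is local \cite[Chapter 5]{Lieb}. Harmonic functions with boundary values in $C^\infty(\R^N)_{|\Gamma}$ belong to $C^1(\overline\Omega)$ \cite[\S8.11]{GT}.
\item[(F2)] Let $k(\xi,y)=(\xi-y)\cdot\bnu(y)/(\omega_N|\xi-y|^N)$. Then $|k(x,y)|\le C|x-y|^{\alpha+1-N}$ for $x,y\in\Gamma$. For $h\in C(\Gamma)$ the integral $\int_\Gamma k(x+t\bnu(x),\cdot)h$ tends to $\frac12h(x)+\int_\Gamma k(x,\cdot)h$ as $t\to0^+$ \cite{Miranda}.
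\item[(F3)] The Poisson kernel satisfies $0\le\Pi(\xi,y)\le Cd(\xi)|\xi-y|^{-N}$. See \cite{Widman}; for $N=2$ use a conformal map onto a smooth domain and the Kellogg--Warschawski theorem. Hence $|\nabla_\xi\Pi(\xi,y)|\le C|\xi-y|^{-N}$, by the gradient estimate for positive harmonic functions.
\item[(F4)] There is $\zeta\in C^{1,\alpha}(\R^N)\cap C^\infty(\R^N\setminus\Gamma)$ such that $\zeta=0$ and $\nabla\zeta=\bnu$ on $\Gamma$, and $|\nabla^2\zeta|\le Cd^{\alpha-1}$. It is the Whitney extension of the jet $(0,\bnu)$ \cite[Chapter VI]{Stein}.
\end{itemize}

A Borel measure $m$ on $\overline\Omega$ \emph{has growth} $s\ge0$ if $m(B_r(x))\le Cr^s$ for all balls. Thus $S$ has growth $N-1$, and $d^{\alpha-1}dx$ has growth $N-1+\alpha$. For a Borel function $h$ on $\overline\Omega$ we set
$$\|h\|_{(s)}=\sup\big\{\|h\|_{L^2(m)}:\ m(B_r(x))\le r^s\text{ for all balls}\big\},$$
functions on $\Gamma$ being extended by zero. Since $\Omega$ is bounded, $\|h\|_{(s')}\le C\|h\|_{(s)}\le C\sup|h|$ for $s'\ge s$. We also set
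$$I_bf(x)=\int_{\mathcal O}\frac{|f(y)|\,dy}{|x-y|^{N-b}},\qquad J_\beta h(x)=\int_\Gamma\frac{|h(y)|\,dS(y)}{|x-y|^{N-1-\beta}}.$$
The next lemma collects elementary trace inequalities of a well--known type, cf.\ \cite{Mazya}.

\begin{lem}\label{Lpot}\phantom{A}
\begin{itemize}
\item[i)] If $b>0$ and $s+2b>N$, then $\|I_bf\|_{(s)}\le C\|f\|_{L^2(\mathcal O)}$. If $s>N-2$, then $\|h\|_{(s)}\le C\|h\|_{H^1(\Omega)}$ for $h\in H^1(\Omega)\cap C(\overline\Omega)$.
\item[ii)] If $\lambda$ has growth $n$, $\beta>0$ and $s+\beta<n$, then
$$\Big\|\int|\cdot-y|^{\beta-n}|h(y)|\,d\lambda(y)\Big\|_{(s)}\le C\|h\|_{(s+\beta)}.$$
\end{itemize}
\end{lem}
\begin{proof}
Let $m(B_r)\le r^s$ for all balls $B_r$ of radius $r$.

i) Take $0<\eps<s+2b-N$. The Cauchy--Schwarz inequality gives $I_bf(x)^2\le C\int_{\mathcal O}|x-y|^{2b-\eps-N}|f(y)|^2dy$. The $m$--integral of this kernel is bounded uniformly in $y$, since its exponent exceeds $-s$. For the second assertion, extend $h$ to a continuous $H^1$ function with compact support in $\mathcal O$, mollify it, and use $|h|\le CI_1(\nabla h)$.

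ii) We have $\int_{B_r}|x-y|^{\beta-n}d\lambda(y)\le Cr^\beta$ for all $x$ and all balls. By the Cauchy--Schwarz inequality, the squared $L^2(m)$ norm of the potential is then at most $C\int|h|^2dm'$, where $dm'(y)=\big(\int|x-y|^{\beta-n}dm(x)\big)d\lambda(y)$. Splitting the $x$--integral into the doubled ball and dyadic annuli, we get
$$m'(B_r)\le Cr^\beta m(B_{2r})+C\lambda(B_r)\sum_{j\ge1}(2^jr)^{\beta-n+s}\le Cr^{s+\beta}.\qedhere$$
\end{proof}

\subsection{The tangential gradient}
We call the data in \eqref{Neu} \emph{regular} if $f\in L^\infty(\Omega)$ and $g\in C^\infty(\R^N)_{|\Gamma}$. For such data let $G$ be the harmonic extension of $g$. By (F1), $\varphi,G\in C^1(\overline\Omega)$. We set
\begin{equation}\label{defs}
\begin{gathered}
\FF=P\nabla\varphi\ \text{ on $\Gamma$},\qquad \psi=\Phi*\big[1_\Omega(f+2\nabla\zeta\cdot\nabla G)\big],\\
M=\|f\|_2+\|g\|_{H^{1/2}(\Gamma)}.
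\end{gathered}
\end{equation}
Then $\psi\in C^1(\R^N)$ and $\|\nabla\varphi\|_2+\|G\|_{H^1(\Omega)}+\|\psi\|_{H^2(\Omega)}\le CM$.

\begin{lem}\label{Ltan}
For regular data we have
\begin{gather}
|\FF-2P\nabla\psi|\le CJ_\alpha\FF+CI_1(1_\Omega d^{\alpha-1}G)\qquad\text{on $\Gamma$},\label{point}\\
\|\FF\|^2_{L^2(\Gamma)}\le C\big(\|g\|_{L^2(\Gamma)}^2+\|\nabla\varphi\|_2^2+\|f\|_2\|\nabla\varphi\|_2\big),\label{Rellich}\\
\|\FF-2P\nabla\psi\|_{(N-2)}\le CM.\label{gain}
\end{gather}
\end{lem}
\begin{proof}
The function $w=\varphi-\zeta G\in C^1(\overline\Omega)$ satisfies $\nabla w=\FF$ on $\Gamma$, so $\partial_\bnu w=0$. Moreover
$$h:=-\Delta w=f+2\nabla\zeta\cdot\nabla G+G\Delta\zeta.$$
Since $|h|$ is bounded by a multiple of $d^{\alpha-1}$, and $d^{\alpha-1}dx$ has growth $N-1+\alpha$, the field $\nabla\Phi*h$ is continuous in $\R^N$.

Fix $\xi\notin\overline\Omega$ and put $\mathbf e(y)=(\nabla\Phi)(\xi-y)$. Green's formula gives $\Phi*h(\xi)=-\int_\Omega\mathbf e\cdot\nabla w$, so $\partial_i\Phi*h(\xi)=\int_\Omega\partial_i\mathbf e\cdot\nabla w$. As $\Div\mathbf e=0$, for smooth $w$ we have $\partial_i\mathbf e\cdot\nabla w=\partial_i(\mathbf e\cdot\nabla w)-\Div(\mathbf e\,\partial_iw)$. Approximating $w$ in $C^1(\overline\Omega)$, we get
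$$\nabla\Phi*h(\xi)=\int_\Gamma(\mathbf e\cdot\FF)\bnu+\int_\Gamma k(\xi,\cdot)\FF.$$
This is a static form of the representation behind the magnetic field integral equation, see \cite{CK}. We apply $P(x)$, take $\xi=x+t\bnu(x)$ and let $t\to0^+$. In the first integral we use $|P(x)\bnu(y)|\le C|x-y|^\alpha$ and $|\xi-y|\ge c|x-y|$. In the second we use (F2). We obtain $|P\nabla\Phi*h-\frac12\FF|\le CJ_\alpha\FF$, and \eqref{point} follows from (F4).

Estimate \eqref{Rellich} is Rellich's inequality. Take a smooth field $\mathbf h$ with $\mathbf h\cdot\bnu\ge1/2$ on $\Gamma$, and apply the Divergence Theorem to $|\nabla\varphi|^2\mathbf h-2(\mathbf h\cdot\nabla\varphi)\nabla\varphi$. The divergence of this field is bounded by $C(|\nabla\varphi|^2+|f||\nabla\varphi|)$.

Let now $s=N-2+\alpha$. For $\eps>0$ we have $J_\alpha\FF\le\eps^{\alpha/2}J_{\alpha/2}\FF+C_\eps\|\FF\|_{L^2(\Gamma)}$. We insert this in \eqref{point} and apply Lemma~\ref{Lpot}, with $\lambda=S$ and with $\lambda=d^{\alpha-1}dx$. Together with \eqref{Rellich} this gives
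$$\|\FF\|_{(s)}\le C\eps^{\alpha/2}\|\FF\|_{(s)}+C_\eps M.$$
The left--hand side is finite since $\FF$ is bounded. Hence $\|\FF\|_{(s)}\le CM$. Using \eqref{point} and Lemma~\ref{Lpot} once more, we get $\|\FF-2P\nabla\psi\|_{(N-2)}\le C\|\FF\|_{(s)}+C\|G\|_{(s)}\le CM$.
\end{proof}

\subsection{The oscillation of the normal}\label{S43}
Let $d\Lambda=|x-y|^{-N}dS(x)\,dS(y)$, so that $[g]^2=\iint|g(x)-g(y)|^2d\Lambda$ defines the seminorm of $H^{1/2}(\Gamma)$. For a field $\bA$ on $\Gamma$ we define the seminorms
\begin{align*}
Q(\bA)^2&=\iint|(\bnu(x)-\bnu(y))\cdot\bA(y)|^2d\Lambda,\\
R(\bA)^2&=\iint|\bnu(x)\cdot(\bA(x)-\bA(y))|^2d\Lambda.
\end{align*}
The two expressions inside the moduli add up to the increment of $\bnu\cdot\bA$. Therefore
\begin{equation}\label{tri}
\text{each of $Q(\bA)$, $R(\bA)$, $[\bnu\cdot\bA]$ is at most the sum of the other two.}
\end{equation}
By the Trace Theorem, $R(\nabla\psi)\le[\nabla\psi]\le C\|\psi\|_{H^2(\Omega)}$. So, by the Closed Graph Theorem, (N) is equivalent to
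\begin{equation}\label{NQ}
Q(\nabla\psi)\le C\|\psi\|_{H^2(\Omega)}\qquad\text{for all $\psi\in H^2(\Omega)$.}
\end{equation}
By extension, density and Fatou's lemma, this is equivalent to \eqref{Nexp}, and it suffices to check \eqref{Nexp} for $\psi\in C_c^\infty(\mathcal O)$. We finally introduce on $\Gamma$ the measure
$$d\mm(y)=\Big(\int_\Gamma\frac{|\bnu(x)-\bnu(y)|^2}{|x-y|^N}\,dS(x)\Big)dS(y).$$

\begin{lem}\label{Lm}\phantom{A}
\begin{itemize}
\item[i)] Suppose that there are $C,r_0>0$ with the following property. For all $x_0\in\Gamma$, $r<r_0$ and unit vectors $\btau\perp\bnu(x_0)$, some field $\bA$ satisfies $Q(\bA)^2\le Cr^{N-2}$ and $|\bA-\btau|\le1/(4N)$ on $\Gamma\cap B_r(x_0)$. Then $\mm$ has growth $N-2$.
\item[ii)] If $\mm$ has growth $N-2$, then
\begin{equation}\label{Qbound}
Q(\bA)\le C\|P\bA\|_{(N-2)}+C\|\bnu\cdot\bA\|_{(N-2+2\alpha)}.
\end{equation}
Consequently, for regular data and with the notation \eqref{defs},
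\begin{equation}\label{key}
Q(\nabla\varphi-2\nabla\psi)\le CM.
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
i) Let $\bA_1,\dots,\bA_{N-1}$ correspond to an orthonormal basis $(\btau_i)$ of $\bnu(x_0)^\perp$. The vector $\mathbf a=\bnu(x)-\bnu(y)$ is orthogonal to $\bnu(x)+\bnu(y)$. Hence $|\mathbf a\cdot\bnu(x_0)|\le|\mathbf a|/2$ when $x,y\in B_{r_1}(x_0)$, with $r_1>0$ depending only on $\Omega$. For such points $|\mathbf a\cdot\btau_i|\ge|\mathbf a|/(2N)$ for some $i$, and so $|\mathbf a\cdot\bA_i(y)|\ge|\mathbf a|/(4N)$ if $y\in B_r(x_0)$. For $r<\min\{r_0,r_1/2\}$ we conclude that
$$\mm(B_r(x_0))\le C\sum_iQ(\bA_i)^2+Cr^{N-1}\le Cr^{N-2}.$$
The bound for arbitrary balls follows, since $\Gamma$ is compact.

ii) Clearly $Q(P\bA)\le\|P\bA\|_{L^2(\mm)}$. For the normal part we note that $(\bnu(x)-\bnu(y))\cdot\bnu(y)=-\frac12|\bnu(x)-\bnu(y)|^2$. So $Q((\bnu\cdot\bA)\bnu)\le\|\bnu\cdot\bA\|_{L^2(\mm')}$, where $\mm'$ is defined as $\mm$ with the fourth power in place of the square. Separating $|x-y|<r$ from $|x-y|\ge r$ and recalling that $4\alpha<1$, for $r\le1$ we get
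$$\mm'(B_r)\le Cr^{2\alpha}\mm(B_r)+Cr^{N-1}r^{4\alpha-1}\le Cr^{N-2+2\alpha}.$$
This proves \eqref{Qbound}. For $\bA=\nabla\varphi-2\nabla\psi$ we have $|\bnu\cdot\bA|\le|G|+2|\nabla\psi|$. Hence \eqref{key} follows from \eqref{gain} and Lemma~\ref{Lpot}--i).
\end{proof}

The next proof adapts the classical argument by which one transversal derivative of a harmonic function controls the others.

\begin{lem}\label{Lharm}
If $\chi\in C^1(\overline\Omega)$ is harmonic, then $\|\nabla^2\chi\|_2\le C\big(R(\nabla\chi)+\|\nabla\chi\|_2\big)$.
\end{lem}
\begin{proof}
Fix $x_0\in\Gamma$ and put $\mathbf n=\bnu(x_0)$. For small $\ell>0$ let
$$U_\ell=\{\xi=x-t\mathbf n:\ x\in\Gamma\cap B_\ell(x_0),\ 0<t<\ell\}\subset\Omega.$$
Below, constants without a subscript do not depend on $\ell$ or $x_0$. In $U_{2\ell}$ we have $t/2\le d(\xi)\le t$, the measure $d\xi$ is comparable to $dS(x)\,dt$, and $|\xi-y|\ge c(t+|x-y|)$ for $y\in\Gamma$.

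For fixed $x$, we apply (F3) to the harmonic function $q_x=\bnu(x)\cdot(\nabla\chi-\nabla\chi(x))$ and then use the Cauchy--Schwarz inequality:
$$|\nabla^2\chi(\xi)\bnu(x)|^2\le C\Big(\int_\Gamma\frac{|q_x(y)|\,dS(y)}{(t+|x-y|)^N}\Big)^2\le\frac C{t^{1/2}}\int_\Gamma\frac{|q_x(y)|^2\,dS(y)}{(t+|x-y|)^{N+1/2}}.$$
Since $\int_0^\infty t^{-1/2}(t+\varrho)^{-N-1/2}dt=C\varrho^{-N}$, it follows that
\begin{equation}\label{one}
\int_{U_{2\ell}}|\nabla^2\chi(\xi)\bnu(x)|^2d\xi\le CR(\nabla\chi)^2.
\end{equation}

Let $W=\min\{1,d/\eps\}^2$. Then $\int_\Omega W|\nabla^2\chi|^2<\infty$, because $d\,|\nabla^2\chi|$ is bounded. No constant below depends on $\eps$. For every nondecreasing weight $\omega\ge0$, Hardy's inequality gives
$$\int_0^\ell|h(t)-h(\ell)|^2\omega\,dt\le4\int_0^\ell t^2|h'(t)|^2\omega\,dt,$$
since $\omega^{1/2}(t)|h(t)-h(\ell)|\le\int_t^\ell\omega^{1/2}|h'|$. We apply it to $h(t)=\nabla^2\chi(x-t\mathbf n)$ with $\omega=\min\{1,t/\eps\}^2$. Then we use the interior estimate for the harmonic field $\nabla\partial_{\mathbf n}\chi$ on the balls $B_{d(\xi)/10}(\xi)\subset U_{2\ell}$, $\xi\in U_\ell$. We get
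\begin{align*}
\int_{U_\ell}W|\nabla^2\chi|^2&\le C\int_{U_\ell}Wd^2|\nabla^2\partial_{\mathbf n}\chi|^2+C_\ell\|\nabla\chi\|_2^2\\
&\le C\int_{U_{2\ell}}W|\nabla\partial_{\mathbf n}\chi|^2+C_\ell\|\nabla\chi\|_2^2\\
&\le C\ell^{2\alpha}\int_{U_{2\ell}}W|\nabla^2\chi|^2+CR(\nabla\chi)^2+C_\ell\|\nabla\chi\|_2^2.
\end{align*}
In the last step we used \eqref{one} and $|\mathbf n-\bnu(x)|\le C\ell^\alpha$.

Let $x_0$ run through a maximal $\ell/2$--separated subset of $\Gamma$. The sets $U_\ell$ cover $\Omega\cap\{d<c\ell\}$, and the overlap of the sets $U_{2\ell}$ is bounded independently of $\ell$. Summing, and using interior estimates where $d\ge c\ell$, we obtain
$$\int_\Omega W|\nabla^2\chi|^2\le C\ell^{2\alpha}\int_\Omega W|\nabla^2\chi|^2+C_\ell\big(R(\nabla\chi)^2+\|\nabla\chi\|_2^2\big).$$
We fix $\ell$ with $C\ell^{2\alpha}\le1/2$ and let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{TN}}
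Clearly ii) implies iii).

\begin{proof}[\bf Proof that i) implies ii)]
Let $\eta\in C_c^\infty(\R^N)$ be equal to $1$ on $B_1(0)$. For $r<1$ the function $\btau\cdot(x-x_0)\,\eta((x-x_0)/r)$ has squared $H^2$ norm at most $Cr^{N-2}$, and its gradient is $\btau$ on $B_r(x_0)$. By \eqref{NQ} and Lemma~\ref{Lm}--i), $\mm$ has growth $N-2$. For regular data, \eqref{tri}, \eqref{key} and \eqref{NQ} then give
$$R(\nabla\varphi)\le[g]+Q(\nabla\varphi-2\nabla\psi)+2Q(\nabla\psi)\le CM.$$
So the harmonic function $\chi=\varphi-\Phi*f$ satisfies $R(\nabla\chi)\le CM$, and Lemma~\ref{Lharm} yields $\|\nabla\varphi\|_{H^1(\Omega)}\le CM$. Regular data are dense among the compatible data in $L^2(\Omega)\times H^{1/2}(\Gamma)$, so ii) follows.
\end{proof}

\begin{proof}[\bf Proof that iii) implies i)]
Here $g=0$, so $\FF=\nabla\varphi$ on $\Gamma$ and $\psi=\Phi*f$. By the Closed Graph Theorem $\|\nabla\varphi\|_{H^1(\Omega)}\le C\|f\|_2$. Hence, by \eqref{tri},
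\begin{equation}\label{Qphi}
Q(\nabla\varphi)\le C\|f\|_2.
\end{equation}

\noindent{\bf Step 1.} We claim that $\mm$ has growth $N-2$. Fix $x_0\in\Gamma$, a unit vector $\btau\perp\bnu(x_0)$ and a radial $\eta\in C_c^\infty(B_{1/4}(0))$ with $\int\eta=-\omega_N/2$. For small $r$ the point $z=x_0-r\bnu(x_0)\in\Omega$ satisfies $d(z)\ge r/2$. Put $\eta_r=\eta((\cdot-z)/r)$ and $f=\partial_\btau\eta_r$. Then $\|f\|_2^2=Cr^{N-2}$. Testing \eqref{Neu} with $\varphi$ gives $\|\nabla\varphi\|_2^2\le\|\eta_r\|_2^2=Cr^N$. So $\|\FF\|^2_{L^2(\Gamma)}\le Cr^{N-1}$ by \eqref{Rellich}.

By the mean value property,
$$2\psi(x)=r^N\,\frac{\btau\cdot(x-z)}{|x-z|^N}\qquad\text{for $|x-z|>r/4$.}$$
Hence $|\nabla\psi|\le C$ on $\Gamma$ and $2\nabla\psi(x_0)=\btau$. Moreover there is $c>0$ such that, for small $r$, $|2P\nabla\psi-\btau|\le1/(8N)$ on $\Gamma\cap B_{cr}(x_0)$. By \eqref{point}, for each $\eps>0$,
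$$\sup_\Gamma|\FF-2P\nabla\psi|\le C\eps^\alpha\sup_\Gamma|\FF|+C_\eps r^{(N-1)/2}.$$
This shows first that $\sup_\Gamma|\FF|\le C$, and then that the left--hand side tends to $0$ as $r\to0$, uniformly in $x_0$ and $\btau$. By \eqref{Qphi}, Lemma~\ref{Lm}--i) applies with $\bA=\FF$ on the balls of radius $cr$. This proves the claim.

\noindent{\bf Step 2.} We claim that
\begin{equation}\label{inside}
Q(\nabla\Phi*f)\le C\|f\|_2\qquad\text{for all $f\in L^\infty(\Omega)$.}
\end{equation}
When $\int_\Omega f=0$ this follows from \eqref{key} and \eqref{Qphi}. When $f$ is constant it holds because $\nabla\Phi*1_\Omega$ is bounded and $\mm$ is finite.

\noindent{\bf Step 3.} We now treat sources outside $\Omega$ by reflection. Let $y^*=y-2\zeta(y)\nabla\zeta(y)$. Since $|\zeta\nabla^2\zeta|\le Cd^\alpha$, this map is of class $C^1$. It fixes $\Gamma$ pointwise, and its differential at $x\in\Gamma$ is the reflection $O_x=I-2\bnu(x)\otimes\bnu(x)$. So it is a bi--Lipschitz diffeomorphism of a neighbourhood of $\Gamma$ onto its image, and it maps a thin exterior collar $U\subset\mathcal O$ into $\Omega$. By (F4), for $x\in\Gamma$ and $y\in U$,
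$$|(x-y^*)-O_x(x-y)|\le C|x-y|^{1+\alpha},$$
and $|x-y^*|$ is comparable to $|x-y|$. Since $\nabla\Phi\circ O_x=O_x\nabla\Phi$ and $P(x)O_x=P(x)$, we get
\begin{equation}\label{refl}
\big|P(x)[\nabla\Phi(x-y)-\nabla\Phi(x-y^*)]\big|\le C|x-y|^{1+\alpha-N}.
\end{equation}

Take $\psi\in C_c^\infty(\mathcal O)$ and $f=-\Delta\psi$, so that $\psi=\Phi*f$. Let $f^*\in L^\infty(\Omega)$ be the density of the image of $1_Uf\,dy$ under $y\mapsto y^*$. Then $\|f^*\|_2\le C\|f\|_{L^2(\mathcal O)}$. We write $\psi=\psi_1+\psi_2+\psi_3$, where
$$\psi_1=\Phi*(1_\Omega f+f^*),\quad\psi_2=\Phi*(1_Uf-f^*),\quad\psi_3=\Phi*(1_{\mathcal O\setminus(\overline\Omega\cup U)}f).$$
Each $Q(\nabla\psi_i)$ is at most $C\|f\|_{L^2(\mathcal O)}$. For $\psi_1$ this is \eqref{inside}. For $\psi_2$ it follows from \eqref{Qbound} and Lemma~\ref{Lpot}--i), because $|P\nabla\psi_2|\le CI_{1+\alpha}f$ on $\Gamma$ by \eqref{refl}, and $\|\psi_2\|_{H^2(\Omega)}\le C\|f\|_{L^2(\mathcal O)}$. For $\psi_3$ it holds because $\sup_\Gamma|\nabla\psi_3|\le C\|f\|_{L^2(\mathcal O)}$ and $\mm$ is finite. This proves \eqref{Nexp}, and hence (N).
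\end{proof}

\section{Displacements in $H^1$}\label{S5}
\subsection{The main result}
\begin{proof}[\bf Proof of Theorem~\ref{T3}]
By (PW), any $(\rr,v)\in\VV$ can be written with $\rr=\nabla\varphi+\kk$, where $\varphi\in H^1(\Omega)$ and $\kk\in\KK$. By \eqref{kin}, $\varphi$ solves \eqref{Neu} with $f=-\Div\rr$ and with $g=-v$ extended by zero. Let $\VV_1=\VV\cap(H^1(\Omega)^N\times V)$, with the norm of the latter product. By Theorem~\ref{T1} and the Open Mapping Theorem, a) is equivalent to $\VV=\VV_1$, and in this case the two norms are equivalent. Clearly a) implies b) and c).

c) $\Rightarrow$ d). We take solutions of $(\Potc)$ with $v(0)=0$ and with arbitrary $u_t(0)$ of mean zero. Then c) gives property iii) of Theorem~\ref{TN}, and hence (N). Given $v_0\in V$, we take $v(0)=v_0$ and the constant $u_t(0)$ which satisfies the constraint. Then $\rr_u(0)=\nabla\varphi$ with $\varphi\in H^2(\Omega)$. The extension of $v_0$ by zero is $-\partial_\bnu\varphi$, which belongs to $H^{1/2}(\Gamma)$ by (N).

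d) $\Rightarrow$ a). In the decomposition above $\varphi\in H^2(\Omega)$ by Theorem~\ref{TN}, so it remains to show that $\KK\subset H^1(\Omega)^N$. A field $\kk\in\KK$ is harmonic in $\Omega$. Each point of $\Gamma$ has a neighbourhood $U$ such that $U\cap\Omega$ is bi--Lipschitz equivalent to a cube. There $\kk=\nabla\theta$, where $\theta$ is harmonic and has zero Neumann data on $\Gamma\cap U$. By (F1), $\theta$ is $C^1$ up to $\Gamma\cap U$. For $\eta\in C_c^\infty(U)$ we thus have $\Delta(\eta\theta)\in L^2(\Omega)$, and $\partial_\bnu(\eta\theta)=\theta\,\partial_\bnu\eta\in H^{1/2}(\Gamma)$ by (N). Theorem~\ref{TN} gives $\eta\theta\in H^2(\Omega)$.

b) $\Rightarrow$ a). For $Y\in\HH$ let $E(t)Y$ be the solution of $(\Lagr)$ with zero initial displacement and initial velocity $Y$. By b) and the Closed Graph Theorem, $E$ is bounded from $\HH$ to $C([0,1];\VV_1)$. Given $w_1\in\VV$, let $w$ be a weak solution of $(\Lagr)$, with $\delta$ replaced by $0$, such that $w(1)=w_1$. The function $y=t^2w$ has zero initial values. It solves $(\Lagr)$ with the forcing term
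$$h=2w+4tw'+D_\delta y'\in C(\R;\HH),\qquad\text{where }D_\delta(\vv,z)=(0,\delta z/\mu).$$
The Duhamel integral $\int_0^tE(t-s)h(s)\,ds$ solves the same problem, so it equals $y$ by uniqueness. Hence $w_1=\int_0^1E(1-s)h(s)\,ds\in\VV_1$.
\end{proof}

\subsection{Examples}
\begin{proof}[\bf Proof of Corollary~\ref{C2}]
The elements of $H^1_0(\Gamma_1)$ extend by zero to $H^1(\Gamma)$, so the equivalence follows from Corollary~\ref{C1} and Theorem~\ref{T3}. Part i) follows from the Trace Theorem, since $C^\alpha$ functions are multipliers of $H^{1/2}(\Gamma)$ when $\alpha>1/2$.

For ii) and iii) we start from a large smooth convex domain in $\{x_N<0\}$ with a flat face containing $[-10,10]^{N-1}\times\{0\}$. We replace this part of the face by the graph of a small function $\gamma$ supported in $[-9,9]^{N-1}$. The resulting domain is simply connected.

ii) As in \cite{Filonov,Costabel} we use a lacunary series. Let $\gamma(y)=\eta(y)\sum_{j\ge1}8^{-j}\sin(4^jy_1)$, where $\eta$ is a cut--off function equal to $1$ on $[-8,8]^{N-1}$. The function $\sum_j2^{-j}\cos(4^jy_1)$ is of class $C^{1/2}$, but its periodic $H^{1/2}$ norm is infinite. So $\gamma\in C^{1,1/2}$ and $\partial_1\gamma=-\nu_1/\nu_N$ is not locally in $H^{1/2}$. Hence $\bnu\notin H^{1/2}(\Gamma)^N$, and (N) fails for a linear function $\psi$.

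iii) We let the boundary oscillate along a line, on strips which accumulate at that line. Fix $\theta\in C_c^\infty(1,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[5/4,7/4]$. Put $w_j=\exp(-8^j)$ and
$$\gamma=\sum_{j\ge1}\gamma_j,\qquad\gamma_j(y_1,y_2)=2^{-j}w_j^{5/2}\sin(y_1/w_j^2)\,\theta(y_1)\,\theta(y_2/w_j).$$
The supports are disjoint, $|\gamma(y_1,y_2)|\le y_2^2$, and $|\nabla\gamma_j|+w_j^2|\nabla^2\gamma_j|\le C2^{-j}w_j^{1/2}$. Hence $\|\gamma_j\|_{C^{1,1/4}}\le C2^{-j}$ and $\gamma\in C^{1,1/4}$.

Let $\Sigma_j$ be the part of $\Gamma$ over $[1,2]\times[w_j,2w_j]$ in the graph. We can write $\bnu=\bnu^0+\sum_j\mathbf b^j$, where $\bnu^0$ is Lipschitz and
$$\mathbf b^j=\frac{(-\nabla\gamma_j,1)}{\sqrt{1+|\nabla\gamma_j|^2}}-(0,0,1)$$
is supported in $\Sigma_j$. Its components satisfy
$$|b_i^j|+w_j^2|\nabla b^j_i|\le CA_i,\qquad\text{with } A_1=2^{-j}w_j^{1/2},\quad A_2=A_3=2^{-j}w_j.$$
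Put $D^j_i(y)=\int_\Gamma|b_i^j(x)-b_i^j(y)|^2|x-y|^{-3}dS(x)$. Splitting the integral at $|x-y|=w_j^2$ gives $D_i^j\le CA_i^2w_j^{-2}$ everywhere. If $y$ lies on the graph and $|y_2|>4w_j$, integrating over $\Sigma_j$ gives $D_i^j(y)\le CA_i^2w_j/y_2^2$. Off the graph, $D^j_i\le CA_i^2$. Consequently $D_i^j\le C4^{-j}$, except that for $i=1$, on the graph, we only have
$$D^j_1(y)\le C4^{-j}\frac{w_j}{w_j^2+y_2^2}.$$

Let $\psi\in C_c^\infty(\R^3)$. On the graph,
$$|\partial_1\psi(y_1,y_2,\gamma)|^2\le2|\partial_1\psi(y_1,y_2,0)|^2+2y_2^2\int_\R|\nabla^2\psi(y_1,y_2,y_3)|^2dy_3.$$
Moreover $\int_\R|\partial_1\psi(y_1,y_2,0)|^2dy_1\le C\|\psi\|_{H^2(\R^3)}^2$ for every $y_2$, since the trace of $H^2(\R^3)$ on a line is $H^1(\R)$. It follows that $\int_\Gamma D^j_i|\partial_i\psi|^2\le C4^{-j}\|\psi\|_{H^2(\R^3)}^2$ for all $i$ and $j$. By the triangle inequality,
$$Q(\nabla\psi)\le C\|\psi\|_{H^2(\R^3)}+\sum_{i,j}\Big(\int_\Gamma D_i^j|\partial_i\psi|^2\Big)^{1/2}\le C\|\psi\|_{H^2(\R^3)},$$
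so (N) holds.

Suppose that $\bnu$ were a multiplier. Then $\int|h|^2d\mm\le2[h\bnu]^2+2[h]^2\le C\|h\|^2_{H^1(\R^3)}$ for all $h\in H^1(\R^3)$. Where both cut--off factors equal $1$ we have $\partial_1\gamma=2^{-j}w_j^{1/2}\cos(y_1/w_j^2)$. Integrating there over $|x-y|\le2\pi w_j^2$, we see that the density of $\mm$ is at least $c4^{-j}/w_j$ on a subset of $\Sigma_j$ of area at least $cw_j$. So $\mm(\Sigma_j)\ge c4^{-j}$. On the other hand, let $\varrho=|(x_2,x_3)|$ and let $\eta\in C_c^\infty(\R)$ equal $1$ on $[1,2]$. The function
$$h_j(x)=\eta(x_1)\min\Big\{1,\frac{\log^+(1/\varrho)}{\log(1/(3w_j))}\Big\}$$
equals $1$ on $\Sigma_j$, and $\|h_j\|^2_{H^1(\R^3)}\le C8^{-j}$. This is a contradiction for large $j$.
\end{proof}

\subsection{Lipschitz domains}\label{S53}
The last result follows by Grisvard's approximation method \cite[Chapter 3]{Grisvard}. The method applies to our inhomogeneous boundary condition because the membrane displacement belongs to $H^1(\Gamma)$.

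\begin{prop}\label{Pconv}
If $\Omega$ is bounded and convex and $V=H^1_0(\Gamma_1)$, then the models are equivalent and property {\rm a)} of Theorem~\ref{T3} holds.
\end{prop}
\begin{proof}
Here (PW) holds and $\KK=\{0\}$. As in the proof of Theorem~\ref{T3}, it suffices to show that the solution of \eqref{Neu} belongs to $H^2(\Omega)$ when $f\in L^2(\Omega)$ and $g\in H^1(\Gamma)$.

Suppose that $0\in\Omega$, and let $\Omega_n$ be smooth convex domains converging to $\Omega$ in the Hausdorff distance. Let $j$ and $j_n$ be the gauge functions of $\Omega$ and $\Omega_n$. The maps $\Theta_n(x)=xj(x)/j_n(x)$ from $\overline\Omega$ onto $\overline{\Omega_n}$ are uniformly bi--Lipschitz and tend uniformly to the identity. By convexity $\nabla j_n\to\nabla j$ wherever $j$ is differentiable, so $\nabla\Theta_n\to I$ a.e.\ in $\Omega$ and a.e.\ on $\Gamma$. Let $\varphi_n\in H^2(\Omega_n)$ solve
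$$-\Delta\varphi_n+\varphi_n=(f+\varphi)\circ\Theta_n^{-1},\qquad\partial_\bnu\varphi_n=g_n:=g\circ\Theta_n^{-1}.$$
In a smooth convex domain the identity \cite[Theorem 3.1.1.1]{Grisvard} gives
$$\|\nabla^2\varphi_n\|_{L^2(\Omega_n)}^2\le\|\Delta\varphi_n\|_{L^2(\Omega_n)}^2+2\|\nabla\varphi_n\|_{L^2(\partial\Omega_n)}\|g_n\|_{H^1(\partial\Omega_n)}.$$
The trace constants are uniform in $n$. Together with the energy estimate, this shows that $\|\varphi_n\|_{H^2(\Omega_n)}$ is bounded. Passing to the limit in the weak formulation, transported to $\Omega$, we get $\varphi_n\circ\Theta_n\rightharpoonup\varphi$ in $H^1(\Omega)$. Hence $\varphi_n\to\varphi$ in $L^2_{\rm loc}(\Omega)$, and $\varphi\in H^2(\Omega)$.
\end{proof}

\begin{rem}
A cube satisfies a) by Proposition~\ref{Pconv}. It does not satisfy (N), since its normal has jumps.

Conversely, let $\Omega\subset\R^3$ be bounded and smooth except at the origin. Near the origin let it coincide with the cone over a spherical domain $\Sigma$, defined by bounding the polar angle by a smooth positive function of the longitude. Then $\Omega$ is Lipschitz, and $\bnu$ has a bounded extension with $|\nabla\bnu|\le C/|x|$. So (N) holds by Hardy's inequality. Choose $\Sigma$ to consist of two symmetric lobes joined at the pole by a neck of width $\eps$. A logarithmic test function shows that its first positive Neumann eigenvalue $\beta(\beta+1)$ is $O(1/|\log\eps|)$, so $0<\beta<1/2$ for small $\eps$. Let $Y$ be a corresponding eigenfunction. A radial cut--off of $|x|^\beta Y(x/|x|)$ solves \eqref{Neu} with $f\in L^2(\Omega)$ and $g=0$, but it is not in $H^2(\Omega)$. So a) and c) fail in this domain.
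\end{rem}

\end{document}
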